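\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{Teo}{Theorem}
\newtheorem{car}{Corollary}
\newtheorem{defin}[Teo]{Definition}

\begin{document}

\title{{\large\bf A short construction of restricted disjointly homogeneous
symmetric spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $1\le p,q<\infty$. By a theorem of Astashkin, some restricted
$p$-disjointly homogeneous symmetric space on $[0,1]$ contains a complemented
copy of $l_q$ spanned by disjoint functions. The space can be taken reflexive
if $p,q>1$ and disjointly complemented if $q=1$. We give a short proof of the
whole theorem, based on one explicit norm and one gliding hump argument. Our
space is disjointly complemented for all $p$ and $q$, and the construction
allows either of $l_p$, $l_q$ to be replaced by $c_0$.
\end{abstract}

\section{Introduction}

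A Banach lattice is {\it disjointly homogeneous} (DH) when any two of its
normalized disjoint sequences have equivalent subsequences. It is {\it $p$-DH}
when these subsequences can always be chosen equivalent to the unit vector
basis of $l_p$. Both properties go back to \cite{FTT}, and their role in the
theory of strictly singular operators is described in the survey \cite{FHT}.
For a symmetric space one may test the $p$-DH condition on characteristic
functions alone, which gives the {\it restricted $p$-DH} property.
Hern\'andez, Semenov and Tradacete \cite{HST} introduced it for $p=2$ and
asked whether it implies the $2$-DH property.

Astashkin \cite[Theorem~4]{A18} showed that it does not. For all
$1\le p,q<\infty$ he found a restricted $p$-DH space with a complemented
disjoint $l_q$-sequence. His proof starts with a Marcinkiewicz space and a
specially built larger space which share a disjoint $c_0$-sequence. He then
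passes to the duals, $q$-convexifies them and applies real interpolation. The
argument relies on descriptions of disjoint sequences in Lorentz spaces
\cite[Theorem~5.1]{FJT} and in interpolation spaces \cite[Theorem~4]{A15}, on
the duality theorem for the real method, and on theorems of
Baouendi--Goulaouic, Beauzamy and Lozanovsky. Later, for $1<p<\infty$, he
obtained restricted $p$-DH Orlicz spaces that are not DH \cite{A20}. This
gives a second answer to the question of \cite{HST}, by way of a delicate
Orlicz function and duality.

In this paper we prove the full theorem of \cite{A18} directly
(Theorem~\ref{main} below). We cut the sequence $2^k\int_0^{4^{-k}}x^*(t)\,dt$,
$k=1,2,\dots$, into blocks of growing length, and add the $l_p$-norm of the
block maxima to a weighted $l_q$-norm of the block sums. The first term
dominates for the characteristic function of a small set, and the second for a
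function spread over a whole block. A single gliding hump argument then gives
the $l_p$-sequences, the $l_q$-sequence and all the projections. Of the results
listed above we keep only Lozanovsky's classical criterion, which is needed
just for reflexivity. We also get disjoint complementation for every $q$,
whereas \cite{A18} asserts it for $q=1$. The other result of \cite{A18}, the
isomorphic invariance of the $p$-DH property, is independent of this theorem
and is not considered here.

The general tools we use are known. Norms obtained by placing values of a
$K$-functional in a sequence lattice are standard \cite[\S\,2.g]{LT}. The
gliding hump method for such norms goes back at least to Levy \cite{Levy}. Its
use for disjoint functions, with projections supplied by a Hahn--Banach
argument, is developed in \cite[Sections~3 and~4]{A19}, the work closest in
method to ours; see also \cite{A15}. Our functions $y_n$ are analogues of the
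step functions $v_m$ of \cite{A18}. The simplification comes from the choice
of the norm, and no result of these papers is used in the proof.

\section{Preliminaries}\label{prel}

Our terminology follows \cite{BS,LT}. We write $m$ for Lebesgue measure,
$\chi_A$ for the characteristic function of a subset $A$ of $[0,1]$ or of
$\mathbb N=\{1,2,\dots\}$, and $x^*$ for the non-increasing rearrangement of
$|x|$. A Banach space $X$ of real measurable functions on $[0,1]$ is
{\it symmetric} if $y\in X$ and $x^*\le y^*$ imply $x\in X$ and
$\|x\|_X\le\|y\|_X$. For $0<\tau\le1$ the familiar formula
$$
\int_0^\tau x^*(t)\,dt=\sup_{m(E)=\tau}\int_E|x(t)|\,dt
$$
(see \cite[Ch.~2, \S\,3]{BS}) shows that its left-hand side is a norm on
$L_1=L_1[0,1]$.

An {\it $l_r$-sequence} is a sequence equivalent to the unit vector basis
$\{e_j\}$ of $l_r$, and similarly for $c_0$. A sequence is {\it complemented}
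if its closed linear span is complemented. If $S:l_r\to X$ and $T:X\to l_r$
are bounded operators and $TS$ is the identity, then $\{Se_j\}$ is a
complemented $l_r$-sequence, the projection being $ST$.

Lozanovsky's theorem \cite[Theorem~4.71]{AB} states that a Banach lattice is
reflexive if and only if it has no closed sublattice which is lattice
isomorphic to $c_0$ or $l_1$.

\section{Restricted $p$-DH spaces with complemented disjoint $l_q$-sequences}

The theorem involves the following two properties of a symmetric space $X$ on
$[0,1]$.

\begin{defin}\cite{HST,A18}
$X$ is restricted $p$-DH if, whenever $A_1,A_2,\dots$ are disjoint sets of
positive measure, $\{\chi_{A_j}/\|\chi_{A_j}\|_X\}$ has an $l_p$-subsequence.
\end{defin}

\begin{defin}\cite{FHSTT}
$X$ is disjointly complemented (DC) if each disjoint sequence in $X$ has a
complemented subsequence.
\end{defin}

\begin{Teo}\label{main}
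For any $1\le p,q<\infty$ there is a symmetric space $Z=Z_{p,q}$ on $[0,1]$
such that
\begin{enumerate}
\item[(i)] $Z$ is restricted $p$-DH;
\item[(ii)] $Z$ contains a complemented $l_q$-sequence of pairwise disjoint
functions;
\item[(iii)] $Z$ is reflexive if $p,q>1$;
\item[(iv)] $Z$ is DC.
\end{enumerate}
\end{Teo}

\begin{proof}
{\it Step 1. The space.} For $x\in L_1$ and $k\in\mathbb N$ put
$$
\nu_k(x):=2^k\int_0^{4^{-k}}x^*(t)\,dt,\qquad\mbox{so that}\quad
2^{-k}\|x\|_{L_1}\le\nu_k(x)\le2^k\|x\|_{L_1}.
$$
Split $\mathbb N$ into the blocks $I_n:=\{k:\,2^{n-1}\le k<2^n\}$,
$n\in\mathbb N$, and define sequences $a(x)$ and $b(x)$ by
$$
a_n(x):=\max_{k\in I_n}\nu_k(x),\qquad
b_n(x):=\frac1n\sum_{k\in I_n}\nu_k(x).
$$
Let $Z$ be the set of those $x\in L_1$ for which
\begin{equation}\label{norm}
\|x\|_Z:=\|a(x)\|_{l_p}+\|b(x)\|_{l_q}<\infty .
\end{equation}

Each $a_n$ and each $b_n$ is an equivalent norm on $L_1$ which increases with
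$x^*$. Hence $\|\cdot\|_Z$ is a norm on $Z$ which increases with $x^*$,
dominates $\frac12\|\cdot\|_{L_1}$ and is lower semicontinuous on $L_1$. A
Cauchy sequence $\{x_j\}$ in $Z$ therefore has a limit $x$ in $L_1$, and
$\|x-x_j\|_Z\le\liminf_i\|x_i-x_j\|_Z\to0$. Thus $Z$ is a symmetric space.

\medskip
{\it Step 2. Disjoint sequences.} We prove the following claim.

\smallskip
{\it Every normalized disjoint sequence $\{x_j\}$ in $Z$ has a complemented
$l_r$-subsequence with $r\in\{p,q\}$. One can take $r=p$ if
$\|b(x_j)\|_{l_q}\to0$, and $r=q$ if $\|a(x_j)\|_{l_p}\to0$.}
\smallskip

Let $A_j:=\{x_j\ne0\}$. Given $k$, for all large $j$ we have
$m(A_j)\le4^{-k}$, and then $\|x_j\|_{L_1}=2^{-k}\nu_k(x_j)\le2^{-k}$. So
$x_j\to0$ in $L_1$, and $a(x_j)$, $b(x_j)$ tend to zero coordinatewise. After
passing to a subsequence, we can find successive finite intervals
$J_1<J_2<\dots$ in $\mathbb N$ with
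\begin{equation}\label{hump}
\|a(x_j)\chi_{\mathbb N\setminus J_j}\|_{l_p}
+\|b(x_j)\chi_{\mathbb N\setminus J_j}\|_{l_q}\le2^{-j}.
\end{equation}
Indeed, take $x_j$ so far out that the coordinates in
$J_1\cup\dots\cup J_{j-1}$ contribute at most $2^{-j-1}$. Then take the next
interval $J_j$ so long that the coordinates beyond it also contribute at most
$2^{-j-1}$.

Put $\alpha_j:=\|a(x_j)\chi_{J_j}\|_{l_p}$ and
$\beta_j:=\|b(x_j)\chi_{J_j}\|_{l_q}$, so that
$\frac12\le\alpha_j+\beta_j\le1$. Passing to a further subsequence, which
preserves \eqref{hump}, we may assume that each of $\{\alpha_j\}$,
$\{\beta_j\}$ is either summable or bounded away from zero. They are not both
summable, so at least one of the following holds:
\begin{enumerate}
\item[(A)] $\inf_j\alpha_j>0$, and either $p\le q$ or $\sum_j\beta_j<\infty$;
\item[(B)] $\inf_j\beta_j>0$, and either $q\le p$ or $\sum_j\alpha_j<\infty$.
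\end{enumerate}
The condition $\|b(x_j)\|_{l_q}\to0$ excludes (B), and the condition
$\|a(x_j)\|_{l_p}\to0$ excludes (A). It remains to show that $\{x_j\}$ is a
complemented $l_p$-sequence in case (A) and a complemented $l_q$-sequence in
case (B). We treat (A); for (B), interchange $(a,\alpha,p)$ and $(b,\beta,q)$.

Let $\lambda=(\lambda_j)$ be finitely supported. We have
$a(\sum\lambda_jx_j)\le\sum|\lambda_j|a(x_j)$ coordinatewise, and likewise for
$b$. Since the $J_j$ are disjoint, \eqref{hump} and (A) give
$$
\Big\|\sum_j\lambda_jx_j\Big\|_Z
\le\|(\alpha_j\lambda_j)\|_{l_p}+\|(\beta_j\lambda_j)\|_{l_q}
+\sum_j2^{-j}|\lambda_j|\le C\|\lambda\|_{l_p},
$$
with $C$ independent of $\lambda$. So $Se_j:=x_j$ defines a bounded operator
$S:l_p\to Z$.

Next, the seminorms $\rho_j(x):=\|a(x\chi_{A_j})\chi_{J_j}\|_{l_p}$ on $Z$
satisfy
$$
\rho_j(x_j)=\alpha_j,\qquad \rho_j(x_i)=0\;\;(i\ne j),\qquad
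\|(\rho_j(x))_j\|_{l_p}\le\|a(x)\|_{l_p}\le\|x\|_Z .
$$
By the Hahn--Banach theorem there are linear functionals $f_j$ on $Z$ with
$f_j(x_j)=1$ and $|f_j|\le\rho_j/\alpha_j$. As $\inf_j\alpha_j>0$, the operator
$Tx:=(f_j(x))_j$ is bounded from $Z$ to $l_p$, and $TS$ is the identity. The
claim is proved.

Assertion (iv) follows at once. If $p,q>1$, the claim also shows that $Z$
contains no disjoint $c_0$-sequence and no disjoint $l_1$-sequence, so (iii)
follows from Lozanovsky's theorem.

\medskip
{\it Step 3. Two families of functions.} For a set $A$ with $m(A)=4^{-s}$,
where $s\ge0$ is real, let $h_A:=2^s\chi_A$. Then
\begin{equation}\label{profile}
\nu_k(h_A)=2^{k+s}\min(4^{-k},4^{-s})=2^{-|k-s|},\qquad k\in\mathbb N .
\end{equation}
These numbers have sum at most $4$ and maximum at least $1/2$. Hence
$h_A\in Z$, $\|h_A\|_Z\ge1/2$, and for every $N\in\mathbb N$
$$
\|b(h_A)\|_{l_q}\le\|b(h_A)\|_{l_1}\le\sum_{1\le k<2^N}2^{-|k-s|}+\frac4N .
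$$
Letting $s\to\infty$ and then $N\to\infty$, we see that
$\|b(\chi_A)\|_{l_q}/\|\chi_A\|_Z\to0$ as $m(A)\to0$. The measures of disjoint
subsets of $[0,1]$ tend to zero, so the claim applies with $r=p$ and gives (i).

Finally, the intervals $B_j:=(4^{-j},2\cdot4^{-j})$, $j\in\mathbb N$, are
pairwise disjoint, and hence so are the functions
$$
y_n:=\sum_{j\in I_n}h_{B_j}\in Z,\qquad n\in\mathbb N .
$$
For $k\in I_n$ we have $\nu_k(y_n)\ge\nu_k(h_{B_k})=1$, so
$\|y_n\|_Z\ge b_n(y_n)\ge2^{n-1}/n\to\infty$. On the other hand,
$\nu_k(y_n)\le\sum_{j\in I_n}2^{-|k-j|}\le4$ for every $k$, by
\eqref{profile}. For each $d\ge1$ there are at most $2d$ pairs $j\in I_n$,
$k\notin I_n$ with $|k-j|=d$. Consequently,
$$
\|a(y_n)\|_{l_p}\le a_n(y_n)+\sum_{k\notin I_n}\nu_k(y_n)
\le4+\sum_{d=1}^\infty2d\,2^{-d}=8 .
$$
So the claim applies to $\{y_n/\|y_n\|_Z\}$ with $r=q$ and gives (ii).
\end{proof}

Taking $q\ne p$, we recover Astashkin's answer to the question of \cite{HST}.

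\begin{car}\cite{A18}
If $1\le p<\infty$, a restricted $p$-DH symmetric space on $[0,1]$ need not be
DH.
\end{car}

\section{The construction extends to infinite exponents}

In this section $l_r$ is to be read as $c_0$ when $r=\infty$, both in the
definitions and in the statements.

\begin{Teo}
For any $1\le p,q\le\infty$ there is a symmetric space on $[0,1]$ with
properties (i), (ii) and (iv) of Theorem~\ref{main}.
\end{Teo}

\begin{proof}
Let $Z:=\{x\in L_1:\,a(x)\in l_p,\ b(x)\in l_q\}$, with the norm \eqref{norm}.
We only have to check membership in $c_0$ at three points of the preceding
proof. In Step~1, the limit $x$ belongs to $Z$ because $c_0$ is closed under
uniform limits and $|a_n(x)-a_n(x_j)|\le\|x-x_j\|_Z$ for all $n$, and likewise
for $b$. In Step~2, the operator $T$ takes values in $c_0$ when $p=\infty$,
because $\rho_j(x)\le\max_{n\in J_j}a_n(x)\to0$, and likewise in case (B). In
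Step~3, $h_A\in Z$ because $a(h_A)$ and $b(h_A)$ are summable. The rest is
unchanged, since finitely supported sequences are dense in $c_0$.
\end{proof}

\begin{car}
A restricted $\infty$-DH symmetric space on $[0,1]$ need not be DH.
\end{car}

\end{document}
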